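# Quasi-Patterns of Any Order and Arbitrary Planforms in Uniformly Forced Chemical Oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatially uniform multi-frequency forcing of an oscillatory medium is studied within the complex Ginzburg-Landau equation, in a periodic box or in a dish. We prove that for any non-zero linear dispersion the forcing can be chosen such that a stable time-periodic solution reproduces an arbitrary prescribed pattern to any accuracy. This includes quasi-patterns of every order and amplitude. Up to symmetry, this solution attracts random initial conditions with probability arbitrarily close to one. The result holds below and above the Hopf bifurcation and uses only the 1:1- and the 1:2-resonance. The 1:1-resonance alone suffices if and only if the nonlinear dispersion satisfies $|\alpha|>\sqrt3$.

---

Quasi-patterns on vibrated fluid layers [1] show that a drive without spatial structure can create intricate spatial order. Chemical oscillations also form patterns under uniform periodic forcing [2], and Conway and Riecke [3,4] predicted that several resonant frequencies make them form quasi-patterns of four or five Fourier modes. Here we determine how far this kind of control can go. We show that in a container of any finite size *every* planform can be encoded in the time dependence of a uniform forcing, such that it is stable and emerges from random initial conditions.

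The established design principle couples the critical modes to weakly damped modes through resonant triads [5]. In [3,4] it was applied below the Hopf bifurcation, using cubic amplitude equations and simulations in a periodic square. Rucklidge and Silber [6] obtained approximate quasi-patterns with up to 20-fold symmetry in simulations of a Faraday-wave model. They also found that the weak damping confines the theory to the immediate vicinity of onset. Rigorous work has established the existence of quasi-patterns in autonomous equations such as the Swift-Hohenberg equation [7,8], but not their stability or selection.

Arbitrary patterns have been obtained by designing the reaction network [9], or by additive [10] or multiplicative [11] controls that have spatial structure and steer one known initial state. In our problem the kinetics is fixed, the forcing is uniform, and the initial state is unknown. We borrow the use of short, strong pulses from [10], the control of entire maps from finite-dimensional systems [12], and the idea of shaping a spectral response by a pulse sequence from ensemble control [13].

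In this paper we design the map that advances the system by one forcing period. Pulses and dispersion provide spectral filters, and the cubic nonlinearity then provides interactions between selected modes. A sequence of these operations reads the position and orientation of the current state and replaces the state by a correspondingly placed copy of the target. No weakly damped mode is needed, and all statements concern the full partial differential equation.

We consider the forced complex Ginzburg-Landau equation [14,4]

$$
\partial_tA=\mathcal LA-(1+i\alpha)|A|^2A+\eta(t)+\gamma(t)A^*,\qquad \mathcal L=\mu+i\sigma+(1+i\beta)\nabla^2. \tag{1}
$$

The complex envelopes $\eta$ and $\gamma$ describe forcing near the 1:1- and the 1:2-resonance. The 1:3-forcing of [3] is switched off. The domain $\Omega$ is either a flat two-torus or a bounded planar domain with real-analytic boundary and no-flux conditions, such as a circular dish. Its isometry group $G$ acts on the solutions of (1).

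We write $\langle\cdot\rangle$ for the spatial mean and $\|\cdot\|_0$ for the $L^2$-norm. The phase space $X\subset H^2(\Omega)$ is the domain of $\nabla^2$, with norm $\|a\|=\|(1-\nabla^2)a\|_0$. It is an algebra of continuous functions, so (1) is locally well posed in $X$ [15]. *Random initial conditions* are given by any Borel probability measure $\mathbb P$ on $X$ under which each finite set of eigenfunction coefficients of $\operatorname{Re}A$ has a joint density. Non-degenerate Gaussian measures are an example. Our main result is the following.

> Let $\mu,\sigma,\alpha$ be arbitrary and $\beta\ne0$. Fix a real continuous function $U$ on $\overline\Omega$, a measure $\mathbb P$, and $\epsilon>0$. Then there are trigonometric polynomials $\eta,\gamma$ with a common period $T$ for which (1) has a $2T$-periodic solution $A_p$ with these properties.
>
> (i) $\sup_{\mathbf x}|A_p(\mathbf x,0)-U(\mathbf x)|<\epsilon$, and $A_p(t+T)=g_pA_p(t)$ for some $g_p\in G$ with $g_p^2=1$.
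>
> (ii) $A_p$ is Lyapunov stable in $X$, and every nearby solution converges exponentially to $gA_p$ for some $g\in G$.
>
> (iii) With probability greater than $1-\epsilon$, a random initial condition yields a global solution that converges exponentially to some $gA_p$.
>
> (iv) If $\Omega$ is a square torus, $A_p$ is uniformly within $\epsilon$ of $U(\mathbf x)$ or of $U(-\mathbf x)$ for a fraction of the time greater than $1-\epsilon$.
>
> If $|\alpha|>\sqrt3$ one can take $\gamma\equiv0$. If $|\alpha|\le\sqrt3$ the statement with $\gamma\equiv0$ is false for every $\mu,\sigma,\beta$.

For instance, $U$ may be the quasi-pattern $U_0\sum_{j=1}^N\cos(\mathbf k_j\cdot\mathbf x)$ with any $N$, any amplitude and any wavelength. In a dish it is reproduced everywhere. On a torus it has to be cut off in an arbitrarily thin layer along the edge of the periodic cell. The element $g$ in (iii) is forced by symmetry. Some exceptional initial conditions are also unavoidable, since uniform states remain uniform.

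To organize the proof we call a piecewise continuous forcing on a finite time interval a *protocol*. For $|\alpha|>\sqrt3$ we admit only protocols with $\gamma=0$. For $C^1$-maps defined on open subsets of $X$, convergence $\Phi_n\to\Phi$ means that $(\Phi_n(a),D\Phi_n(a)h)$ converges uniformly on compact sets of pairs $(a,h)$ with $a$ in the domain of $\Phi$. This convergence is preserved under composition, because a convergent sequence together with its limit is compact.

We call $\Phi$ *realizable* if on each such compact set it is approximated, to any tolerance $\vartheta$, by the solution map of a protocol. It is realizable *in time* $t$ if the duration can be kept below $t+\vartheta$. Limits of realizable maps are realizable. So are compositions, with the times adding. To see this, fix the protocol for the outer map first and use its continuity to choose the tolerance for the inner one.

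To describe a pulse we rescale time and obtain equations of the form

$$
\partial_sb=\nu\mathcal Lb+N_\nu(s,b),\qquad 0\le s\le s_1. \tag{2}
$$

Here $N_\nu$ is a polynomial of degree at most three in $b,b^*$, whose coefficients converge uniformly as $\nu\downarrow0$. Suppose that $\partial_sb=N_0(s,b)$ has no blow-up. Then the solution map of (2) converges to the solution map of this ordinary differential equation, acting pointwise. Indeed, $e^{\nu s\mathcal L}$ is uniformly bounded and tends to the identity uniformly on compact subsets of $X$. Duhamel's formula and Gronwall's inequality, applied to (2) and to its linearization, give the claim. The first consequence is:

> **(A)** The shifts $a\mapsto a+c$ and the maps $a\mapsto\zeta\operatorname{Re}(\omega a)$, with $c,\zeta,\omega\in\mathbb C$, are realizable in time $0$.

The shift results from a pulse $\eta=c/\nu$ of duration $\nu$. When $\gamma$ is admitted, a pulse $\gamma=c/\nu$ gives the flow of $\partial_sb=cb^*$. These flows are the positive symmetric matrices of determinant one on $\mathbb C=\mathbb R^2$, and they generate $SL_2(\mathbb R)$.

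Next set $s=M^2t$, $\gamma=M^2\tilde\gamma(s)$ and $R=Me^{i\theta(s)}$, and choose $\eta$ such that $R$ solves (1). We shift by $R$, apply this forcing, and shift back by the final value of $R$. The deviation $B=A-R$ obeys an equation of the form (2). Its limit for $M\to\infty$ is

$$
\partial_sB=-2(1+i\alpha)B+c(s)B^*,\qquad c=\tilde\gamma-(1+i\alpha)e^{2i\theta}. \tag{3}
$$

The phase of $c$ is arbitrary, and by composition it may jump. Its modulus can be held at a value $\chi_0>2$, either through $\tilde\gamma$ or because $\sqrt{1+\alpha^2}>2$.

Take $c=\chi(s)e^{2i(\phi-2\alpha s)}$ with $\chi(s)=\pm\chi_0$. Then $b=e^{-i(\phi-2\alpha s)}B$ satisfies $\partial_sb=-2b+\chi b^*$. For given $k>0$ and large $s_1$ we can arrange $\int_0^{s_1}\chi\,ds=2s_1+\ln k$, which gives

$$
b(s_1)=k\operatorname{Re}b(0)+ik^{-1}e^{-4s_1}\operatorname{Im}b(0).
$$

If $\alpha\ne0$, let $s_1\to\infty$ along a sequence on which $e^{i(\phi-2\alpha s_1)}$ has a prescribed value $e^{i\psi}$. The limit is $B\mapsto ke^{i\psi}\operatorname{Re}(e^{-i\phi}B)$. If $\alpha=0$, then $\gamma$ is admitted and a rotation supplies the phase $\psi$. This proves (A).

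To obtain spectral filters we use the linear dispersion. Let $0=\lambda_0<\lambda_1<\dots$ be the *distinct* eigenvalues of $-\nabla^2$, let $P_j$ be the spectral projections, and write $u_j=P_ju$. For a finite index set $S$ let $P_S=\sum_{j\in S}P_j$, and let $V_S$ be the space of real functions in its range. Maps of real functions, or of $V_S$, are regarded as maps on $X$ by first applying $\operatorname{Re}$, or $P_S\operatorname{Re}$.

Let $\mathcal N(\lambda)$ count the $\lambda_j$ in $(0,\lambda]$, and put $t_\Omega=\limsup_{\lambda\to\infty}\mathcal N(\lambda)/\lambda$. This number is finite by Weyl's law. On a square torus $t_\Omega=0$, because the sums of two squares have density zero among the integers [16].

> **(B)** Every filter $u\mapsto\sum_{j=0}^Lm_ju_j$ with real $m_j$ is realizable in time $t_\Omega$.

Using (A), scale a real function $u$ by $\nu$, let it evolve without forcing for a time $\tau$, and apply $\nu^{-1}\operatorname{Re}(\omega\,\cdot)$. As $\nu\to0$ this realizes $u\mapsto\operatorname{Re}(\omega e^{\tau\mathcal L}u)$. For suitable $\omega$ the component with eigenvalue $\lambda$ is multiplied by

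$$
e^{-\tau\lambda}\cos(\beta\tau\lambda)\qquad\text{or}\qquad e^{-\tau\lambda}\,\frac{\sin\big(\beta\tau(\lambda-\lambda')\big)}{\beta\tau},
$$

with any real $\lambda'$. This is the only place where $\beta\neq0$ is needed.

The $n$-th power of the first multiplier, with $\tau=t/n$, tends to $e^{-t\lambda}$. Multiplying by factors of the second kind and letting $\tau\to0$, we realize in time $t>0$ the product of $e^{-t\lambda}$ with any real polynomial that has only real roots. Both limits are uniform in $\lambda\ge0$, so they hold in operator norm.

Now fix $t>t_\Omega$ and $0<3\kappa<t-t_\Omega$, and put

$$
Q_n(\lambda)=e^{-t\lambda}\prod_{j=L+1}^n\Big(1-\frac{\lambda}{\lambda_j}\Big).
$$

At $\lambda=\lambda_i$ with $i\le L$ the factors are positive and tend to one. Since $n=O(\lambda_n)$, it follows that $Q_n(\lambda_i)=e^{-o(\lambda_n)}$. For $\lambda>\lambda_n$ we have

$$
|Q_n(\lambda)|\le e^{-t\lambda}\prod_{0<\lambda_j\le\lambda}\frac{\lambda}{\lambda_j}
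=\exp\Big(-t\lambda+\int_0^\lambda\frac{\mathcal N(s)}{s}\,ds\Big)\le Ce^{-3\kappa\lambda}.
$$

Consider the realizable multiplier

$$
e^{\kappa\lambda_n}Q_n(\lambda)\prod_{i=0}^L(\lambda-\lambda_i+\xi_i),\qquad
\xi_i=\frac{m_i\,e^{-\kappa\lambda_n}}{Q_n(\lambda_i)\prod_{j\le L,\,j\ne i}(\lambda_i-\lambda_j)}. \tag{4}
$$

As $n\to\infty$ all $\xi_i$ tend to zero, so the value of (4) at $\lambda_i$ tends to $m_i$ for $i\le L$. The multiplier vanishes at $\lambda_{L+1},\dots,\lambda_n$ and is uniformly $O(e^{-\kappa\lambda_n})$ beyond $\lambda_n$. This proves (B).

All remaining operations are compositions and limits of filters and of maps realizable in time $0$. On the square torus they are therefore all realizable in time $0$.

To control the interaction between modes we turn to the cubic term. It allows any product of modes to be fed into another mode while all remaining modes are left unchanged.

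> **(C)** Let $V=V_{\{0,\dots,L\}}$ and $0\le c\le L$, and let $f$ be a real polynomial in the functions $u_j$ with $j\le L$, $j\ne c$. Then the map $u\mapsto u+P_cf$ of $V$ is realizable.

Let $\varphi_t$, $t\ge0$, be the flow of $\dot A=-(1+i\alpha)|A|^2A$ on $\mathbb C$. Let $\Theta$ be a finite composition of maps $\varphi_t$, shifts and, if $\gamma$ is admitted, elements of $SL_2(\mathbb R)$. Each factor is the limit for $M\to\infty$ of $M^{-1}\Phi_M(M\,\cdot)$ with realizable $\Phi_M$. For $\varphi_t$ we take unforced evolution over the time $t/M^2$ and use (2). For the other factors the claim is immediate. The two outer scalings are supplied by (A). Hence every pointwise map

$$
u\mapsto\operatorname{Re}\big[\omega\,\Theta(\zeta u)\big] \tag{5}
$$

is realizable in time $0$, and so is every local $C^\infty$-limit of such maps.

These limits include $bu+u^3$ for all real $b$. For $\alpha\neq0$ take $\zeta=1$, $\Theta=\varphi_t$ and $\omega=b+i/(\alpha t)$. Since $\varphi_t(u)=u-t(1+i\alpha)u^3+O(t^2)$, the map (5) is $bu+u^3+O(t)$.

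For $\alpha=0$ we use the area-preserving coordinates $A=ny_1+i(y_2/n-k)$. In these coordinates

$$
\dot y_1=-|A|^2y_1,\qquad \dot y_2=|A|^2(nk-y_2).
$$

The flow over the time $n^{-3}$ tends to the shear $y_2\mapsto y_2+ky_1^2$ as $n\to\infty$. Rotations give the shears $y_1\mapsto y_1+ky_2^2$. Starting from $(y_1,y_2)=(u,nu)$, apply $y_2\mapsto y_2+y_1^2$ and then $y_1\mapsto y_1+ky_2^2$ with $k=1/(n^3+2bn)$. The result satisfies

$$
\frac{y_1-kn^2y_2}{2kn}=bu+u^3+\frac{u^4}{2n},
$$

which again tends to $bu+u^3$.

Call a smooth vector field on $\mathbb R$ (acting pointwise) or on $V$ *available* if its local flow is realizable for both signs of time. We use the standard product formulas [17]. For a smooth family $\Phi_h=\mathrm{id}+hY+O(h^2)$ the iterates $\Phi_{t/n}^{\,n}$ converge to the flow of $Y$. The flows of $Y+Z$ and $[Y,Z]$ are limits of compositions of the flows of $Y$ and $Z$. Applied to the prolonged fields, the same formulas give convergence of all derivatives on compact sets. Thus the available fields form a Lie algebra, and $Y$ is available whenever the $\Phi_h$ are realizable.

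On $\mathbb R$ the fields $1$ and $u$ are available by (A). So is $u^3$, because $u+hu^3=h(h^{-1}u+u^3)$. The brackets $[1,u^3]=3u^2$ and $[u^2,u^n]=(n-2)u^{n+1}$ yield all powers. Following their flows by the projection $P_V$ onto $V$, which is a filter, shows that $Y_n(u)=P_V(u^n)$ is available on $V$.

Conjugating $Y_n$ with an invertible filter $\Lambda=\sum_jd_jP_j$ gives the available field

$$
\Lambda^{-1}Y_n(\Lambda u)=\sum_{c=0}^L\ \sum_{n_0+\dots+n_L=n}\frac{n!}{n_0!\cdots n_L!}\;\frac{d_0^{n_0}\cdots d_L^{n_L}}{d_c}\;P_c\big(u_0^{n_0}\cdots u_L^{n_L}\big). \tag{6}
$$

Laurent monomials in the $d_j$ are linearly independent. The coefficient of each of them is therefore a linear combination of finitely many fields (6), and it is available. If $n_c=0$, the monomial has a negative exponent and belongs to exactly one term of (6). By linearity the field $P_cf$ is available. Since $f$ does not depend on $u_c$, its time-one map is $u\mapsto u+P_cf$. This proves (C).

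To read the position and orientation of a state we need quantities that determine it up to symmetry. For a finite set $S$ of positive indices and $u\in V_S$ define

$$
\Psi_u:\overline\Omega\to\mathbb R^S,\qquad \Psi_u(\mathbf x)=\big(u_j(\mathbf x)\big)_{j\in S}.
$$

The *basic invariants* are the $G$-invariant polynomials

$$
\big\langle f(\Psi_u)\big\rangle,\qquad \big\langle f(\Psi_u)\,P_c\tilde f(\Psi_u)\big\rangle,\qquad c\notin S\cup\{0\}, \tag{7}
$$

where $f$ and $\tilde f$ are real polynomials.

> **(D)** For every $L$ there are a finite set $S$ of indices larger than $L$ and a $G$-invariant Borel set $V_S^\circ\subset V_S$ of full measure with the following properties. For $u\in V_S^\circ$ the map $\Psi_u$ is injective, and only the identity in $G$ fixes $u$. The basic invariants separate the orbits in $V_S^\circ$. At each point of $V_S^\circ$ the common kernel of their differentials is the tangent space of the orbit.

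First, the eigenfunctions with $j>L$ separate the points of $\overline\Omega$. Otherwise some functional $a\mapsto a(\mathbf x)-a(\mathbf y)$ with $\mathbf x\neq\mathbf y$ would be represented on $X$ by a finite sum of eigenfunctions. That sum would vanish away from $\mathbf x$ and $\mathbf y$, hence identically, although $X$ separates points.

Finitely many eigenfunctions suffice. They are analytic up to the boundary [18], and by Frisch's theorem [19] the germs of real-analytic functions along a compact semianalytic set form a Noetherian ring. We apply this to $\overline\Omega\times\overline\Omega$ and to the ideal generated by the differences $v(\mathbf x)-v(\mathbf y)$, where $v$ runs through the eigenfunctions with $j>L$. Repeating the argument with larger $L$ gives five disjoint separating index sets. Let $S$ be their union.

We now count dimensions, as in [20]. For $\mathbf x\ne\mathbf y$ the equation $\Psi_u(\mathbf x)=\Psi_u(\mathbf y)$ imposes at least five independent linear conditions on $u$, while $(\mathbf x,\mathbf y)$ has four components. Its solutions $(\mathbf x,\mathbf y,u)$ thus lie in countably many manifolds of dimension $\dim V_S-1$, whose projections to $V_S$ are null sets. So $\Psi_u$ is injective for almost every $u$. For such $u$, the relation $gu=u$ implies $\Psi_u\circ g=\Psi_u$ and hence $g=1$.

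Next suppose that $\Psi_u$ and $\Psi_{u'}$ are injective and that all invariants (7) agree. We adapt the principle that diffusion determines the geometry [21]. The moments in (7) show that $\Psi_u$ and $\Psi_{u'}$ push the area measure forward to the same measure. In particular they have the same image. Therefore $\iota=\Psi_u^{-1}\circ\Psi_{u'}$ is an area-preserving homeomorphism of $\overline\Omega$, and $u'=u\circ\iota$.

The unitary operator $Ja=a\circ\iota$ sends $f(\Psi_u)$ to $f(\Psi_{u'})$. These functions are dense in the real $L^2$-space by the Stone-Weierstrass theorem, so (7) gives $J^{-1}P_cJ=P_c$ for all $c\notin S$. Consequently $J^{\pm1}$ preserve the domains of all powers of $\nabla^2$, and $J^{-1}\nabla^2J-\nabla^2$ is bounded on $L^2$. The first fact, applied to test functions, shows that $\iota$ is a diffeomorphism of $\Omega$. Then $J^{-1}\nabla^2J-\nabla^2$ is a differential operator, and by the second fact its second-order part vanishes. Hence $\iota$ is an isometry and $u'\in Gu$.

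Finally, let $n_{\max}$ be the maximal rank of the differentials of the invariants. It is attained outside a proper algebraic subset of $V_S$. Near a point of maximal rank the common level sets form a foliation with leaves of dimension $\dim V_S-n_{\max}$. By Fubini's theorem there is a local leaf on which $\Psi_u$ is injective for almost every $u$. These $u$ lie on one orbit, so $\dim V_S-n_{\max}\le\dim G$. On the other hand, the common kernel contains the tangent space of the orbit, which has dimension $\dim G$ when $\Psi_u$ is injective. Thus (D) holds with $V_S^\circ$ the set of points of maximal rank for which $\Psi_u$ is injective.

Combining (C) and (D), we can write into other modes any pattern that depends equivariantly on the modes in $S$.

> **(E)** Let $S$ be as in (D), let $K\subset V_S^\circ$ be compact and $G$-invariant, and let $S'$ be a finite set of positive indices disjoint from $S$. Then every smooth $G$-equivariant map $\Phi$ from a neighborhood of $K$ to $V_{S'}$ is realizable on a smaller invariant neighborhood of $K$.

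The maps $u\mapsto P_{S'}f(\Psi_u)$ are equivariant. By density their values span $V_{S'}$ at each point of $K$. By compactness finitely many of them span it at all points near $K$. Hence

$$
\Phi(u)=\sum_i c_i(u)\,P_{S'}f_i(\Psi_u),
$$

where the coefficient vector of least Euclidean norm is smooth and $G$-invariant.

Near $K$ the compact group $G$ acts freely, so the orbit space is a manifold. By (D) and compactness, finitely many basic invariants define a map that is an injective immersion on $K/G$. It therefore embeds a neighborhood of $K/G$. On a smaller neighborhood the $c_i$ are smooth functions of these invariants, and hence $C^1$-limits of polynomials in them. Every polynomial is a linear combination of powers of linear forms. It thus suffices to realize finite sums of terms

$$
\ell(u)^n\,P_{S'}f(\Psi_u), \tag{8}
$$

where $\ell$ is a linear combination of basic invariants.

We first project onto $V_S$. The modes in $S$ are then left untouched, and the uniform mode $u_0$ serves as a memory. By (C) we can add $\langle f(\Psi_u)\rangle$ to $u_0$. The four successive operations

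$$
u_0\mapsto u_0-\langle fu_c\rangle,\quad u_c\mapsto u_c+P_c\tilde f,\quad u_0\mapsto u_0+\langle fu_c\rangle,\quad u_c\mapsto u_c-P_c\tilde f
$$

are of type (C) as well. They add $\langle fP_c\tilde f\rangle$ to $u_0$ and restore $u_c$, whatever its value was. This device is familiar from register machines [22].

In this way we set $u_0=\ell(u)$. We then add $P_c[u_0^nf(\Psi_u)]$ to $u_c$ for each $c\in S'$, which contributes the term (8), and erase $u_0$ with a filter. Repeating this for all terms and projecting onto $V_{S'}$ proves (E).

To select the prescribed pattern we approximate $U$ uniformly by some $U_L\in V_{\{0,\dots,L\}}$. This is possible because $X$ is dense in $C(\overline\Omega)$. We take $S$ from (D) and a small $w\in V_S^\circ$, such that $\hat u=U_L+w$ is uniformly within $\epsilon/6$ of $U$. The component $w$ acts as a faint marker of position and orientation.

Cover the space of free orbits in $V_S$ by countably many open sets that admit smooth sections, and refine this cover to a Borel partition. By inner regularity, finitely many disjoint compact subsets of $V_S^\circ/G$, each in one piece, carry probability greater than $1-\epsilon/2$ under the law of $P_S\operatorname{Re}a$. We adjoin the orbit of $w$ and call the resulting invariant compact set $K$. Sections over disjoint neighborhoods of the pieces give a smooth $G$-valued function $q$ near $K$ with

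$$
q(gu)=g\,q(u),\qquad q(w)=1.
$$

We write $q(a)$ for $q(P_S\operatorname{Re}a)$, so that $q(\hat u)=1$. We also fix a compact set $K_0\subset X$ with $\mathbb P(K_0)>1-\epsilon$ and $P_S\operatorname{Re}K_0\subset K$.

A continuous symmetry could let the pattern drift. To prevent this we include an element $r\in G$. It is the inversion $\mathbf x\mapsto-\mathbf x$ on a torus and a reflection on a disc or annulus. In all other cases $G$ is finite and we take $r=1$. In each case every element of the connected component of $r$ has square $1$. The map we want is

$$
\Pi(a)=q(a)\,r\,\hat u. \tag{9}
$$

To realize it, use (D) to choose a set $S'$ above all indices in $S$ and a point $w'\in V_{S'}^\circ$. Let $q'$ be an equivariant $G$-valued function near $Gw'$ with $q'(w')=1$. By (E) the maps $a\mapsto q(a)w'$ and $v\mapsto q'(v)\,r(\hat u-\langle\hat u\rangle)$ are realizable. Their composition, followed by the shift by $\langle\hat u\rangle$, is (9). Its domain is open and contains $K_0$ and $\hat u$.

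Each forcing period consists of a pause followed by a protocol for $\Pi$. Let $\mathcal B$ and $\mathcal B'$ be the closed balls in $X$ about $\hat u$ with radii $\varrho$ and $2\varrho$. We choose $\varrho$ so small that $\mathcal B'$ lies in the domain of $\Pi$ and its elements are uniformly within $\epsilon/3$ of $U$. Let $E_t$ denote the unforced evolution. We choose the length $\delta$ of the pause such that $E_t\mathcal B\subset\mathcal B'$ for $t\le\delta$ and $E_\delta K_0$ lies in the domain of $\Pi$.

Along these solutions the coefficients of the linearized equation are bounded in $X$. They therefore act boundedly on $L^2$, on $X$ and on the interpolation spaces. By parabolic smoothing [15] the set

$$
\big\{(E_\delta a,\;DE_\delta(a)h):\ a\in\mathcal B,\ \|h\|_0\le1\big\}
$$

is relatively compact in $X\times X$. We approximate $\Pi$ with tolerance $\vartheta/2$ on its closure and on $E_\delta K_0$. Let $T$ be the total duration of the pause and this protocol.

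We now replace the $T$-periodic forcing by a Fejér mean of high order. These means are trigonometric polynomials, are uniformly bounded, and converge in every $L^p$ with $p<\infty$. By Duhamel's formula the solutions starting in $\mathcal B\cup K_0$ change arbitrarily little on $[0,T]$. The same holds for the derivative of the time-$T$ map as an operator from $L^2$ to $X$. The resulting period map $F$ is $G$-equivariant and satisfies

$$
F=\Pi\circ E_\delta+e,\qquad \|e\|\le\vartheta\ \text{ on }\mathcal B\cup K_0,\qquad \|De(a)h\|\le\vartheta\|h\|_0\ \text{ on }\mathcal B. \tag{10}
$$

To establish stability we remove the symmetry with the normalization $Z(a)=q(a)^{-1}a$. It satisfies $Z(ga)=Z(a)$ and $Z(\hat u)=\hat u$. With $p(a)=q(E_\delta a)\,r$ and $\tilde e(a)=p(a)^{-1}e(a)$ we have

$$
F(a)=p(a)\big[\hat u+\tilde e(a)\big],\qquad \tilde F(a):=Z(F(a))=Z\big(\hat u+\tilde e(a)\big). \tag{11}
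$$

For a bi-invariant metric $d$ on $G$ one has $\|gb-g'b\|_0\le C\,d(g,g')\|b\|$. Moreover, $q$ depends smoothly on finitely many modes. Hence $p$ and $Z$ are Lipschitz on $\mathcal B$ with respect to $\|\cdot\|_0$, with constants independent of $\vartheta$. By (10) the Lipschitz constant of $\tilde e$ is then $O(\vartheta)$. Also $\|\tilde e\|\le\vartheta$, and $Z$ is continuous at $\hat u$ in $X$.

For small $\vartheta$ it follows that $\tilde F$ maps $\mathcal B$ into the ball of radius $\varrho/2$ and contracts $L^2$-distances by a factor of at most $1/2$. The ball $\mathcal B$ is closed in $L^2$, so $\tilde F$ has a fixed point $a_p$. Then $F(a_p)=g_pa_p$ with

$$
g_p=q(E_\delta a_p)\;r\;q\big(\hat u+\tilde e(a_p)\big).
$$

Since $\mathcal B'$ is connected and $q(\hat u)=1$, the element $g_p$ lies in the component of $r$. Thus $g_p^2=1$, and the solution $A_p$ starting at $a_p$ satisfies (i).

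For $a\in\mathcal B$ put $a_n=\tilde F^n(a)$. Equivariance gives $F^n(a)=g_na_n$, with $g_0=1$ and $g_{n+1}=g_n\,q(F(a_n))$. Since $\|a_n-a_p\|_0\le2^{-n}\|a-a_p\|_0$ and $g_p^2=1$, we obtain

$$
d(g_{n+2},g_n)\le C\,2^{-n}\|a-a_p\|_0.
$$

So $g_{2n}$ converges to some $g$, and

$$
d(g_{2n},1)\le C\|a-a_p\|_0,\qquad \|g^{-1}F^{2n}(a)-a_p\|_0\le C\,4^{-n}\|a-a_p\|_0. \tag{12}
$$

The points $g^{-1}F^{2n}(a)$ lie in $\mathcal B$ for large $n$. If $a$ is close to $a_p$, all the points $F^{2n}(a)$ lie in $\mathcal B$ as well. By (10), $F$ is Lipschitz on $\mathcal B$ from $L^2$ to $X$. One further period therefore turns (12) into exponential convergence and Lyapunov stability in $X$. Lipschitz dependence on initial data extends both to intermediate times. This proves (ii).

By (10), $F$ maps $K_0$ into $G\mathcal B$. Since $\mathbb P(K_0)>1-\epsilon$, this proves (iii).

On the square torus $\Pi$ is realizable in time $0$, so we can require $T-\delta<\epsilon\delta$. For a sufficiently accurate Fejér mean, $A_p$ is within $2\epsilon/3$ of $U$ during $[0,\delta]$. It is then within $2\epsilon/3$ of $g_pU$ during $[T,T+\delta]$. If $\varrho$ was chosen small enough, $g_p$ is so close to $r$ that $g_pU$ is within $\epsilon/3$ of $U(-\mathbf x)$. This proves (iv).

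To see that the threshold $\sqrt3$ is sharp, let $\gamma\equiv0$ and $|\alpha|\le\sqrt3$. In this range the cubic term is known to be monotone [23], and we need a quantitative form of this fact. For $a,b\in\mathbb C$, $m=(a+b)/2$ and $h=a-b$ one has

$$
|a|^2a-|b|^2b=2|m|^2h+m^2h^*+\tfrac14|h|^2h,
$$

and therefore

$$
\operatorname{Re}\big[(1+i\alpha)(|a|^2a-|b|^2b)\,h^*\big]\ge\big(2-\sqrt{1+\alpha^2}\,\big)|m|^2|h|^2+\tfrac14|h|^4\ge\tfrac14|h|^4.
$$

We multiply (1) by $(A-\langle A\rangle)^*$ and average. Uniform terms, including $\eta$, drop out. Taking $a=A$ and $b=\langle A\rangle$, and using the Poincaré and Jensen inequalities, we find for the spatial variance $W=\langle|A-\langle A\rangle|^2\rangle$

$$
\frac{dW}{dt}\le2(\mu-\lambda_1)W-\frac12W^2. \tag{13}
$$

Whatever $\eta(t)$ is, every periodic solution thus has $W\le4\max(\mu-\lambda_1,0)$. Targets with a larger variance cannot be approximated, and for $\mu\le\lambda_1$ no pattern persists at all. This completes the proof of the main result. For the Belousov-Zhabotinsky parameters $\alpha=-0.4$, $\beta=1.4$ quoted in [4], the two resonances together produce every planform, while the 1:1-resonance alone does not.

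In conclusion, uniform resonant forcing of the complex Ginzburg-Landau equation can stabilize any planform and select it from random initial conditions. The four- and five-mode planforms of [3,4] are special cases, and there is no restriction to small amplitudes or to $\mu<0$. The selected state is robust, since (10) survives sufficiently small changes in the amplitudes and phases of the forcing components.

This generality has a price. The forcing depends on the container and, through (iii), on $\mathbb P$. The proof gives no useful bound on its strength or on the number of its frequencies, whereas [3] uses only a few frequencies. Except on the square torus, the pattern is guaranteed only stroboscopically. The result concerns (1) on bounded domains of any size, and it does not provide exactly quasi-periodic solutions in the infinite plane.

It remains open how the required bandwidth grows with the complexity of the target, and whether the probability in (iii) can be made equal to one. The case $\beta=0$, in which our construction of the filters fails, is also unresolved.

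---

[1] B. Christiansen, P. Alstrøm, and M. T. Levinsen, Phys. Rev. Lett. **68**, 2157 (1992); W. S. Edwards and S. Fauve, J. Fluid Mech. **278**, 123 (1994).

[2] V. Petrov, Q. Ouyang, and H. L. Swinney, Nature **388**, 655 (1997).

[3] J. Conway and H. Riecke, *Quasi-patterns in a model of multi-resonantly forced chemical oscillations*, arXiv:nlin/0703059.

[4] J. M. Conway and H. Riecke, *Superlattice patterns in the complex Ginzburg-Landau equation with multi-resonant forcing*, arXiv:0803.0346.

[5] A. C. Newell and Y. Pomeau, J. Phys. A **26**, L429 (1993); W. Zhang and J. Viñals, Phys. Rev. E **53**, R4283 (1996); J. Porter, C. M. Topaz, and M. Silber, Phys. Rev. Lett. **93**, 034502 (2004).

[6] A. M. Rucklidge and M. Silber, SIAM J. Appl. Dyn. Syst. **8**, 298 (2009).

[7] B. Braaksma, G. Iooss, and L. Stolovitch, Commun. Math. Phys. **353**, 37 (2017); G. Iooss and A. M. Rucklidge, arXiv:2010.09274.

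[8] I. Melbourne, J. Rademacher, B. Rink, and S. Zelik, arXiv:2410.19967 and arXiv:2501.18042.

[9] S. Genieys and S. Vakulenko, arXiv:math/0502089.

[10] A. Agrachev and A. Sarychev, J. Math. Fluid Mech. **7**, 108 (2005); V. Nersesyan, arXiv:1901.04890 and arXiv:2103.06493; R. Buffe, A. Duca, and H. Parada, arXiv:2610.29914.

[11] A. Duca, E. Pozzoli, and C. Urbani, arXiv:2407.10521; X. Zeng and C. Zhang, arXiv:2512.22512.

[12] A. Agrachev and A. Sarychev, arXiv:2008.12702; A. Agrachev and C. Letrouit, arXiv:2404.08289.

[13] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).

[14] P. Coullet and K. Emilsson, Physica D **61**, 119 (1992).

[15] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Chaps. 3 and 7.

[16] E. Landau, Arch. Math. Phys. (3) **13**, 305 (1908).

[17] R. Abraham and J. E. Marsden, *Foundations of Mechanics*, 2nd ed. (Benjamin/Cummings, 1978), Chap. 2.

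[18] C. B. Morrey, *Multiple Integrals in the Calculus of Variations* (Springer, 1966), Chap. 6.

[19] J. Frisch, Invent. Math. **4**, 118 (1967).

[20] T. Sauer, J. A. Yorke, and M. Casdagli, J. Stat. Phys. **65**, 579 (1991).

[21] W. Arendt, M. Biegert, and A. F. M. ter Elst, *Diffusion determines the manifold*, arXiv:0806.0437.

[22] M. Ben-Or and R. Cleve, SIAM J. Comput. **21**, 54 (1992).

[23] N. Okazawa and T. Yokota, J. Math. Anal. Appl. **267**, 247 (2002).
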